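\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\C}{\mathcal C}
\newcommand{\Jac}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Relations and Loewy length of cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of an arbitrary cluster-tilted algebra which can be written down from its quiver alone: it is the Jacobian algebra of a general linear combination of the simple oriented cycles, and suitable coefficients can be chosen explicitly. We also show that, for $n\geq 3$, the largest Loewy length of a cluster-tilted algebra of rank $n$ is exactly $2n$.
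\end{abstract}

\maketitle

\section*{Introduction}

Buan, Marsh and Reiten proved in \cite{bmr2} that exchange of tilting objects in a cluster category induces Fomin--Zelevinsky mutation on quivers. This identifies the quivers of cluster-tilted algebras as the quivers which can be mutated to an acyclic one. Their proof depends on an analysis of the relations in rank 3, in the course of which they show that the sixth power of the radical vanishes. The present paper is about the relations in arbitrary rank.

In finite representation type the relations can be read off from the quiver \cite{ccs, bmr3}. Barot and Trepode \cite{bt} extended this description to cyclically oriented quivers. In general, a cluster-tilted algebra is a trivial extension of a tilted algebra \cite{abs, zhu}, and it is the Jacobian algebra of a potential \cite{birs, k}. Moreover, Buan, Iyama, Reiten and Smith \cite{birs} proved that it is determined by its quiver. To obtain the relations from these general results, one needs either a tilted algebra or a sequence of mutations leading to an acyclic quiver.

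Our first result is a presentation which needs neither. One takes all oriented cycles which do not repeat a vertex, and forms a sufficiently general linear combination of them. Chordless cycles, which suffice in finite type, are not enough. Our second result determines how far the radical series can extend. In rank $n$ the $2n$-th power of the radical vanishes, and for each $n\geq 3$ we construct an algebra for which the preceding power does not. In particular, the exponent $6$ of \cite{bmr2} is optimal.

These results are modest, and fall short of \cite{bmr2} in importance. The upper bound is a quick consequence of \cite{abs, zhu}, and the presentation comes from combining \cite{birs, dwz, k} with a semicontinuity argument. We do not settle the larger problem which grew out of \cite{bmr2}, namely to decide beyond the acyclic case when every rigid object is reachable by mutation; see \cite{s} for a recent account of its monoidal version. Finite determinacy and uniqueness of rigid potentials, which we use in an elementary special case, are studied for general quivers by Hua and Zhou \cite{hz}.

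Section 1 collects the facts we need and states the results. In section 2 we prove the upper bound, and in section 3 we show that it is attained. The presentation is established in section 4. Section 5 contains an application to cluster algebras.

\section{Preliminaries}

Throughout, $K$ is an algebraically closed field, algebras are basic, and $D=\Hom_K(-,K)$. Paths are composed from left to right, and modules are identified with finite dimensional representations. The \emph{rank} of an algebra is its number of simple modules. Its \emph{Loewy length} is the least $\ell$ such that the $\ell$-th power of the radical is zero.

\subsection{Cluster-tilted algebras}

Let $H$ be a finite dimensional hereditary algebra, with Auslander--Reiten translation $\tau=D\Ext^1_H(-,H)$. The functor $\Ext^1_H$ is right exact in each variable. In particular, $\tau$ preserves monomorphisms.

Let $\C$ be the cluster category of $H$ \cite{bmrrt}. For $H$-modules $X$ and $Y$, where $X$ has no projective direct summand, we have
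\begin{equation}\label{homs}
\Hom_{\C}(X,Y)=\Hom_H(X,Y)\oplus\Ext^1_H(\tau X,Y).
\end{equation}
If $\xi$ lies in the second summand, its composite in $\C$ with module maps $f\colon X'\to X$ and $g\colon Y\to Y'$ is $g_{\ast}(\tau f)^{\ast}\xi$. A tilting $H$-module is a tilting object in $\C$. A \emph{cluster-tilted algebra} is an algebra $\End_{\C}(T)^{\op}$, where $T$ is a tilting object.

A quiver without loops and oriented cycles of length two is called \emph{mutation-acyclic} if some sequence of mutations turns it into a quiver without oriented cycles.

\begin{thm}[\cite{bmr2}]\label{quivers}
The quivers of cluster-tilted algebras are precisely the mutation-acyclic quivers.
\end{thm}

\subsection{Potentials}

Let $Q$ be a quiver with $n$ vertices, and without loops and oriented cycles of length two. We write $\m$ for the arrow ideal of the path algebra $KQ$, or of its completion. A \emph{potential} $W$ is a possibly infinite linear combination of oriented cycles, taken up to rotation. The \emph{Jacobian algebra} $\Jac(Q,W)$ is the factor of the completed path algebra by the closure of the ideal generated by the cyclic derivatives $\partial_aW$, where $a$ runs through the arrows.

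The potential is \emph{rigid} if the factor of $\Jac(Q,W)$ by the closure of the span of its commutators is spanned by the trivial paths. Hence, if $A=\Jac(Q,W)$ is finite dimensional, then
\begin{equation}\label{rigid}
W\text{ is rigid}\quad\Longleftrightarrow\quad \dim A/[A,A]\leq n,
\end{equation}
where $[A,A]$ is the linear span of the commutators.

\begin{thm}[\cite{dwz}]\label{qp}
Mutation at a vertex $k$ takes a rigid potential on $Q$ to a rigid potential on the Fomin--Zelevinsky mutation $\mu_k(Q)$. It is an involution on right equivalence classes. Right equivalent potentials have isomorphic Jacobian algebras.
\end{thm}

We use the following results on the structure of cluster-tilted algebras.

\begin{thm}\label{structure}
Let $\G$ be a cluster-tilted algebra with quiver $Q$.
\begin{itemize}
\item[(a)] There is a tilted algebra $\La$ such that $\G$ is the trivial extension of $\La$ by the bimodule $E=\Ext^2_{\La}(D\La,\La)$. The quiver of $\La$ has no oriented cycles.
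\item[(b)] Choose a minimal system of relations for $\La$. Then $Q$ is obtained from the quiver of $\La$ by adding an arrow $\rho^{\ast}\colon j\to i$ for each relation $\rho$ from $i$ to $j$, and $\G\simeq\Jac(Q,\sum_{\rho}\rho\rho^{\ast})$.
\item[(c)] The algebra $\G$ is isomorphic to the Jacobian algebra of a rigid potential.
\end{itemize}
\end{thm}

\begin{proof}
For (a) see \cite{abs, zhu}, for (b) see \cite[Section 6]{k}, and for (c) see \cite{birs}.
\end{proof}

\subsection{Main results}

An oriented cycle is \emph{simple} if its arrows start at pairwise different vertices. Let $\gamma_1,\dots,\gamma_m$ be the simple oriented cycles of $Q$, up to rotation. For $c=(c_1,\dots,c_m)\in K^m$ we put
$$W_c=c_1\gamma_1+\dots+c_m\gamma_m.$$
Let $N$ be the number of paths in $Q$ of length less than $2n$, and let $d$ be the number of paths of length at most $N$. Trivial paths are counted in both cases.

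\begin{thm}\label{mainA}
Let $\G$ be a cluster-tilted algebra with quiver $Q$. Then
$$U=\{c\in K^m\mid \Jac(Q,W_c)\simeq\G\}$$
is a non-empty Zariski open subset of $K^m$. It contains the point given by
$$c_j=t^{(d+1)^{j-1}},\qquad 1\leq j\leq m,$$
in each of the following cases.
\begin{itemize}
\item[(a)] The element $t\in K$ is transcendental over the prime field.
\item[(b)] The characteristic of $K$ is zero, and $t$ is an integer larger than $d!$.
\end{itemize}
\end{thm}

\begin{thm}\label{mainB}
A cluster-tilted algebra of rank $n$ has Loewy length at most $2n$. For every $n\geq3$ there is one of Loewy length exactly $2n$.
\end{thm}

The restriction on $n$ is necessary, since the cluster-tilted algebras of rank at most two are hereditary \cite{bmr2}.

\section{Products of cycles}

In this section we point out some zero relations which hold in every presentation of a cluster-tilted algebra. They give the first assertion of Theorem \ref{mainB}.

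\begin{prop}\label{twocycles}
Let $\G=KQ/I$ be cluster-tilted, where $I$ is admissible. Then every path $\gamma p\gamma'$, where $\gamma$ and $\gamma'$ are oriented cycles of positive length, is zero in $\G$.
\end{prop}

\begin{proof}
By Theorem \ref{structure}(a), there is an ideal $E$ of $\G$ with $E^2=0$, such that the quiver of $\La=\G/E$ has no oriented cycles. Thus $e(\rad\La)e=0$ for each primitive idempotent $e$ of $\La$. The trivial paths of $Q$ are mapped to primitive idempotents of $\La$, and the arrows are mapped into $\rad\La$. It follows that $\gamma$ and $\gamma'$ lie in $E$. Hence $\gamma p\gamma'\in E^2=0$.
\end{proof}

\begin{cor}\label{bound}
If $\G$ is cluster-tilted of rank $n$, then $(\rad\G)^{2n}=0$. In particular, $\dim\G\leq N$.
\end{cor}

\begin{proof}
A path of length $2n$ is a product of two paths of length $n$. Each of these visits some vertex twice, and so contains an oriented cycle. Now apply Proposition \ref{twocycles}.
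\end{proof}

\section{Cluster-tilted algebras of maximal Loewy length}

In this section we complete the proof of Theorem \ref{mainB}. Fix $n\geq3$ and put $s=n-1$. Let $H$ be the path algebra of the quiver with vertices $0,1,\dots,s$ and arrows
$$1\to2\to\dots\to s,\qquad 1\rightrightarrows0,\qquad 0\to s.$$
Let $S$ be the simple module at the vertex $0$. Let $P_v$ and $I_v$ be the indecomposable projective and injective modules at a vertex $v$. Thus $(I_v)_i$ is dual to the space spanned by the paths from $i$ to $v$. There are exact sequences
\begin{equation}\label{resolutions}
0\to P_s\to P_0\to S\to0,\qquad 0\to S\to I_0\to I_1\oplus I_1\to0.
\end{equation}

\subsection{The tilting module}

We use the dual of Bongartz's complement \cite{bon} for $S$, which can be described directly.

For a representation $X$, the two arrows from $1$ to $0$ define a map $\alpha_X\colon X_1\oplus X_1\to X_0$. Let $X^+$ be the representation which agrees with $X$ on the subquiver $1\to\dots\to s$, and has $X_1\oplus X_1$ at the vertex $0$. The two arrows from $1$ to $0$ act by the two inclusions. The arrow from $0$ to $s$ acts by $\alpha_X$ followed by the map $X_0\to X_s$. Then $X\mapsto X^+$ is an exact functor. There is a natural map $X^+\to X$, which is $\alpha_X$ at $0$ and the identity elsewhere.

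Put $Y_v=I_v^+$ for $1\leq v\leq s$. The map $\alpha_{I_v}$ is surjective, since its dual is given by multiplying paths by arrows. We therefore have exact sequences
\begin{equation}\label{universal}
0\to S^{m_v}\to Y_v\to I_v\to0
\end{equation}
for some integers $m_v$.

\begin{lem}
The module $T=S\oplus Y_1\oplus\dots\oplus Y_s$ is a tilting module, and the displayed summands are indecomposable and pairwise non-isomorphic.
\end{lem}

\begin{proof}
We have $\Ext^1_H(S,S)=0$, and so $\Ext^1_H(S,Y_v)=0$ by (\ref{universal}). The second sequence in (\ref{resolutions}) gives $\Ext^1_H(X,S)\simeq D(\ker\alpha_X)$ for every $X$. Since $\alpha_{Y_v}$ is the identity, we get $\Ext^1_H(Y_v,S)=0$. Using (\ref{universal}) again, we find $\Ext^1_H(Y_v,Y_w)=0$ for all $v$ and $w$.

Let $\varphi$ be an endomorphism of $Y_v$. Since $(Y_v)_v=K$, we can subtract a scalar and assume that $\varphi_v=0$. For $1\leq i\leq s$, the paths from $i$ to $v$ act on $(Y_v)_i=(I_v)_i$ as they do in $I_v$, so their common kernel is zero. Hence $\varphi_i=0$ for these $i$, and then also $\varphi_0=\varphi_1\oplus\varphi_1=0$. This shows that $\End_H(Y_v)=K$.

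Finally, $v$ is the largest vertex in the support of $Y_v$. So $T$ has $n$ pairwise non-isomorphic indecomposable summands.
\end{proof}

\subsection{A non-zero composite}

The arrow $v\to v+1$ induces an epimorphism $I_{v+1}\to I_v$, and hence an epimorphism $Y_{v+1}\to Y_v$. Let
$$\pi\colon Y_s\to Y_{s-1}\to\dots\to Y_1$$
be the composite of these $s-1$ maps.

\begin{lem}\label{mono}
There is a map $u\colon S\to Y_s$ such that $\pi u$ is a monomorphism.
\end{lem}

\begin{proof}
There are three paths from $1$ to $s$. Let $x\in(I_s)_1$ take the value $1$ on the path $1\to2\to\dots\to s$, and the value $0$ on the two paths through the vertex $0$. Both arrows from $1$ to $0$ annihilate $x$ in $I_s$. Hence $(x,0)\in(Y_s)_0$ spans a submodule isomorphic to $S$. The image of $x$ in $(I_1)_1$ is non-zero, so $\pi$ does not vanish on this submodule.
\end{proof}

\begin{lem}\label{extension}
There are a class $\xi\in\Ext^1_H(\tau S,S)$ and a map $u'\colon S\to Y_s$ such that $(\pi u')_{\ast}\xi\neq0$.
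\end{lem}

\begin{proof}
The first sequence in (\ref{resolutions}) gives an exact sequence
$$0\to\tau S\to I_s\to I_0\to0.$$
Counting paths, we find that $\tau S$ has dimension $1$ at the vertices $1,\dots,s$ and vanishes at $0$. The module $Y_1$ has dimension $1$ at the vertex $1$, dimension $2$ at the vertex $0$, and vanishes elsewhere. The Euler form gives
$$\dim\Hom_H(\tau S,Y_1)-\dim\Ext^1_H(\tau S,Y_1)=1-2\cdot2=-3,$$
so $\Ext^1_H(\tau S,Y_1)\neq0$. Now consider the maps
$$\Ext^1_H(\tau S,S^{m_s})\to\Ext^1_H(\tau S,Y_s)\xrightarrow{\pi_{\ast}}\Ext^1_H(\tau S,Y_1).$$
The first is surjective by (\ref{universal}), since $I_s$ is injective. The second is surjective since $\pi$ is an epimorphism. Hence the composite is non-zero on one of the summands $\Ext^1_H(\tau S,S)$. We take $u'$ to be the inclusion of the corresponding copy of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
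By Corollary \ref{bound}, it suffices to show that $(\rad\G)^{2n-1}\neq0$ for $\G=\End_{\C}(T)^{\op}$.

Choose $u$, $u'$ and $\xi$ as in Lemmas \ref{mono} and \ref{extension}. The map $\tau(\pi u)\colon\tau S\to\tau Y_1$ is a monomorphism. Hence there is a class $\eta\in\Ext^1_H(\tau Y_1,S)$ with $\tau(\pi u)^{\ast}\eta=\xi$. The modules $S$ and $Y_1$ vanish at the unique sink $s$, so they are not projective. By (\ref{homs}) we can form the following composite in $\C$:
$$S\xrightarrow{u}Y_s\to\dots\to Y_1\xrightarrow{\eta}S\xrightarrow{u'}Y_s\to\dots\to Y_1.$$
It is equal to $(\pi u')_{\ast}\xi$, which is non-zero. It consists of $2s+1=2n-1$ maps between non-isomorphic indecomposable summands of $T$, and each of these lies in $\rad\G$.
\end{proof}

\section{The relations}

In this section we prove Theorem \ref{mainA}. Let $\G$ be a cluster-tilted algebra of rank $n$, with quiver $Q$.

\subsection{Rigid potentials}

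The first lemma is well known; compare \cite{birs}.

\begin{lem}\label{unique}
A potential $W$ on $Q$ is rigid if and only if $\Jac(Q,W)\simeq\G$.
\end{lem}

\begin{proof}
By Theorem \ref{structure}(c) and (\ref{rigid}) we have $\dim\G/[\G,\G]\leq n$. Hence every potential with Jacobian algebra $\G$ is rigid. Such a potential $W_0$ exists on $Q$ by Theorem \ref{structure}(b).

Conversely, let $W$ be rigid. By Theorem \ref{quivers}, some sequence of mutations turns $Q$ into an acyclic quiver $Q'$. By Theorem \ref{qp} it takes both $W$ and $W_0$ to potentials on $Q'$, and these must be zero. Mutating back, we see that $W$ and $W_0$ are right equivalent.
\end{proof}

\begin{lem}\label{nonempty}
The set $U$ is non-empty.
\end{lem}

\begin{proof}
In Theorem \ref{structure}(b), each relation $\rho$ is a linear combination of paths in an acyclic quiver. Such a path $p$ repeats no vertex, so $p\rho^{\ast}$ is a simple cycle. Thus $\sum_\rho\rho\rho^{\ast}$ has the form $W_c$.
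\end{proof}

\subsection{Reduction to rank conditions}

Put $V=KQ/\m^{N+1}$, an algebra of dimension $d$. For $c\in K^m$, let $J_c$ be the ideal of $V$ generated by the cyclic derivatives of $W_c$.

\begin{lem}\label{ranks}
A point $c$ lies in $U$ if and only if
$$\dim V/J_c\leq\dim\G\qquad\text{and}\qquad\dim V/(J_c+[V,V])\leq n.$$
\end{lem}

\begin{proof}
If $c\in U$, then $V/J_c$ is a factor algebra of $\G$, and both inequalities follow.

Assume that they hold. By Corollary \ref{bound} we have $\dim V/J_c\leq N$. The powers of the radical of $V/J_c$ decrease strictly until they vanish, so the $N$-th power is zero. Let $J$ be the ideal of the completed path algebra generated by the cyclic derivatives of $W_c$. We have shown that $\m^N\subseteq J+\m^{N+1}$. By induction, $\m^N\subseteq J+\m^{\ell}$ for all $\ell$. Thus $\m^N$ lies in the closure of $J$, and $\Jac(Q,W_c)=V/J_c$.

By the second inequality and (\ref{rigid}), the potential $W_c$ is rigid. Lemma \ref{unique} now gives $c\in U$.
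\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The space $J_c$ is spanned by the elements $p(\partial_aW_c)q$, and $[V,V]$ is spanned by the elements $pq-qp$, where $p$ and $q$ are paths of length at most $N$. Write these elements in the basis of $V$ consisting of paths.

A simple cycle contains a given arrow $a$ at most once, and different cycles through $a$ have different derivatives with respect to $a$. So each coordinate of $p(\partial_aW_c)q$ is either zero or one of the $c_j$. Hence $J_c$ and $J_c+[V,V]$ are the row spaces of two matrices with $d$ columns and with entries in $\{0,\pm1,c_1,\dots,c_m\}$. By Lemma \ref{ranks}, the set $U$ is defined by lower bounds on the ranks of these matrices. It is therefore open, and it is non-empty by Lemma \ref{nonempty}.

Choose a point of $U$. For each of the two matrices, choose a minor of the required size which does not vanish there. These minors $\Delta_1$ and $\Delta_2$ are non-zero polynomials in the $c_j$ over the prime field, and every point at which both are non-zero lies in $U$. Each is a sum of at most $d!$ monomials of degree at most $d$, taken with signs.

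The substitution $c_j=z^{(d+1)^{j-1}}$ sends different monomials of degree at most $d$ to different powers of $z$. So it turns $\Delta_1$ and $\Delta_2$ into non-zero polynomials in $z$. This proves (a). In characteristic zero their coefficients are integers of absolute value at most $d!$. A non-zero integer root of such a polynomial divides its lowest non-zero coefficient. This proves (b).
\end{proof}

\subsection{Comparison with chordless cycles}

An oriented cycle is \emph{chordless} if it is simple and no arrow joins two of its non-consecutive vertices. One cannot restrict to such cycles in Theorem \ref{mainA}. Let $Q$ have the arrows
$$1\xrightarrow{a}2\xrightarrow{b}3,\qquad 1\xrightarrow{x}3,\qquad 3\xrightarrow{y}4\xrightarrow{z}1,\qquad 3\xrightarrow{y'}5\xrightarrow{z'}1.$$
Mutating successively at $4$, $5$ and $1$ gives a star with centre $1$, so $Q$ is mutation-acyclic of type $\widetilde D_4$. Its chordless oriented cycles are $xyz$ and $xy'z'$.

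Let $W=c\,xyz+c'xy'z'$ for arbitrary scalars $c$ and $c'$. Choose $(\lambda,\lambda')\neq(0,0)$ with $c\lambda+c'\lambda'=0$. For $\ell\geq1$, place $K[\varepsilon]/(\varepsilon^{\ell})$ at every vertex, and let the arrows act by
$$x=0,\qquad a=\varepsilon,\qquad b=z=z'=1,\qquad y=\lambda,\qquad y'=\lambda'.$$
This is a nilpotent representation on which all cyclic derivatives of $W$ vanish. One of the cycles $abyz$ and $aby'z'$ acts as a non-zero multiple of $\varepsilon$. Since $\ell$ is arbitrary, $\Jac(Q,W)$ is infinite dimensional.

\section{Connections to cluster algebras}

By Theorem \ref{mainA}, the algebra attached to any seed of an acyclic cluster algebra can be written down without first locating an acyclic seed. Given a quiver $Q$ without loops and oriented cycles of length two, let $\G_Q$ be the Jacobian algebra over $\mathbb C$ of the potential $W_c$ with $c_j=(d!+1)^{(d+1)^{j-1}}$.

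\begin{cor}
Let $(\underline x,Q)$ be any seed of a skew-symmetric acyclic cluster algebra of rank $n$ without coefficients.
\begin{itemize}
\item[(a)] The algebra $\G_Q$ is cluster-tilted, and its Loewy length is at most $2n$.
\item[(b)] The cluster variables not belonging to $\underline x$ are in bijection with the isomorphism classes of indecomposable $\tau$-rigid $\G_Q$-modules.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorems \ref{quivers}, \ref{mainA} and \ref{mainB}.

By \cite{ck}, the cluster variables correspond bijectively to the indecomposable rigid objects of a cluster category $\C$, in such a way that clusters correspond to tilting objects. Let $T[1]$ correspond to $\underline x$. By \cite{bmr2} the algebra $\End_{\C}(T)^{\op}$ has quiver $Q$, so it is isomorphic to $\G_Q$ by Theorem \ref{mainA}. By \cite{air}, the functor $\Hom_{\C}(T,-)$ induces a bijection from the indecomposable rigid objects which are not summands of $T[1]$ to the indecomposable $\tau$-rigid modules over this algebra. This proves (b).
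\end{proof}

\end{document}
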